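\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\MR}{\mathcal M}
\newcommand{\NR}{\mathcal N}
\newcommand{\hb}{\mathcal B}

\begin{document}
\title{\bf Least energy solutions of critical $k$-coupled Schr\"odinger systems in higher dimensions:\\ sharp conditions for mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
-\Delta u_i+\lambda_iu_i=|u_i|^{p-2}u_i\sum_{j=1}^k\beta_{ij}|u_j|^p,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,k,
\]
on a smooth bounded domain of $\R^N$, with $N\ge5$ and $2p=2^*$. Yin and Zou proved that its Nehari level is attained when all $\beta_{ij}$ are positive. We extend this to couplings of both signs, under an explicit condition on the matrix $(\beta_{ij})$ alone. The condition is sharp for a class of systems with any number of components. For three components it gives an optimal threshold, which Tavares, You and Zou asked for. We also determine the couplings for which the level is attained for all self-interactions and all admissible $\lambda_i$. Finally, we show that the theorem does not extend to all symmetric matrices: there are systems with a single, arbitrarily small, negative coupling in which every nonnegative solution has a zero component.

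\medskip
\noindent{\it Key words:} Schr\"odinger system; critical exponent; mixed couplings; least energy solution; nonexistence.
\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
-\Delta u_i+\lambda_iu_i=|u_i|^{p-2}u_i\sum_{j=1}^k\beta_{ij}|u_j|^p,\qquad u_i\in H^1_0(\Omega),\quad i=1,\dots,k.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, whose first Dirichlet eigenvalue we call $\Lambda$. We always assume
\begin{equation}\label{ass}
N\ge5,\qquad p=\frac N{N-2},\qquad -\Lambda<\lambda_i<0,\qquad \beta_{ij}=\beta_{ji},\qquad \mu_i:=\beta_{ii}>0.
\end{equation}
Thus $2p$ is the critical Sobolev exponent and $1<p<2$. Systems of this form describe standing waves in nonlinear optics and in mixtures of Bose--Einstein condensates. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$.

Put $H=H^1_0(\Omega)^k$ and $\|w\|_i^2=\int_\Omega(|\nabla w|^2+\lambda_iw^2)$. The solutions are the critical points of
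\[
E(u)=\frac12\sum_i\|u_i\|_i^2-\frac1{2p}\sum_{i,j}\beta_{ij}\int_\Omega|u_i|^p|u_j|^p .
\]
As in \cite{YZ}, a vector is \emph{nontrivial} if none of its components is identically zero. A \emph{least energy solution} minimizes $E$ among all nontrivial solutions. These lie in
\[
\MR=\{u\in H:\ u_i\not\equiv0\text{ and }\partial_iE(u)u_i=0\text{ for all }i\},\qquad\text{and we set}\quad B=\inf_{\MR}E .
\]

For $k=1$ this is the problem of Brezis and Nirenberg \cite{BN}. For $k=2$, Chen and Zou \cite{CZ15} showed that $B$ is attained for every $\beta_{12}\neq0$. This contrasts with $N=4$, where an interval of couplings must be excluded \cite{CZ12}. For arbitrary $k$, the main theorem of Yin and Zou \cite[Theorem 1.4]{YZ} gives a positive solution of energy $B$ when all $\beta_{ij}>0$. The purely competitive case is treated by Clapp and Szulkin \cite{CS}.

The closest work on mixed couplings is by Tavares, You and Zou \cite{TYZ}. They divide the components into mutually competing groups and find a solution that is nonzero on each group. For cooperative groups it is nontrivial if the competition is weak enough, or if the competitive couplings are strong enough and comparable. For $k=3$ and $\beta_{13},\beta_{23}<0$ it is also nontrivial if $\beta_{12}$ is large. All these thresholds depend on the $\lambda_i$. The same is true of the condition of Clapp and Pistoia \cite{CP}, who work under a compactness assumption. It is asked in \cite{TYZ} whether the signs $\beta_{12}>0>\beta_{13},\beta_{23}$, and their analogue for more components, already suffice, and whether optimal thresholds can be found.

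Under strong competition a component may vanish on an open set, as Tavares, Verzini and Yu \cite{TVY} recently showed. So when some coupling is negative one should look for nonnegative nontrivial solutions. Our question is: \emph{for which matrices does the theorem of Yin and Zou remain true in this sense?}

Join two indices $i\ne j$ by an edge if $\beta_{ij}>0$. We call the connected components $I_1,\dots,I_\ell$ of this graph the \emph{groups}. Couplings between different groups are automatically nonpositive. An index $i$ is \emph{mixed} if the numbers $\beta_{ij}$, $j\ne i$, take both a positive and a negative value. For a mixed index $i$ with group $I$ we introduce the following condition.

\medskip
\noindent$(H_i)$\quad There are numbers $\theta_j\ge0$, $j\in I\setminus\{i\}$, such that $\beta_{jl}\le\theta_j\beta_{il}$ for all $l\notin I$, and such that the matrix $D=(d_{jm})_{j,m\in I\setminus\{i\}}$ given by
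\[
d_{jj}=\mu_j-\theta_j\beta_{ij},\qquad d_{jm}=(\beta_{jm}-\theta_j\beta_{im})^+\quad(m\ne j)
\]
has no positive real eigenvalue.

\begin{theorem}\label{T1}
Assume \eqref{ass}, and let $(H_i)$ hold for every mixed index $i$. Then \eqref{sys} has a nonnegative least energy solution $u$ with $E(u)=B$. If the $i$th row of $(\beta_{ij})$ has no negative entry, then $u_i>0$ in $\Omega$.
\end{theorem}

\begin{remark}\label{R1}
(1) Purely cooperative and purely competitive systems have no mixed index. So Theorem \ref{T1} contains \cite[Theorem 1.4]{YZ}.

(2) The condition involves neither $\Omega$ nor the $\lambda_i$. It is unchanged if all couplings between groups are multiplied by the same positive number. It therefore covers competition of intermediate strength, for any number of components and groups.

(3) Suppose that all couplings inside $I$ equal $b>\max_{j\in I}\mu_j$, and that all couplings leaving $I$ are negative. Put $\theta_j=\min_{l\notin I}\beta_{jl}/\beta_{il}$. The computation leading to \eqref{sum} shows that $(H_i)$ holds if
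\[
\sum_{j\in I\setminus\{i\}}\frac{b\,(1-\theta_j)^+}{b-\mu_j}\le1 .
\]
\end{remark}

Next we show that the condition is sharp. Call a group $I$ \emph{uniform} if all couplings between distinct elements of $I$ are equal and the matrix $(\beta_{jl})_{j\in I,\,l\notin I}$ has rank one.

\begin{theorem}\label{T2}
Let the couplings be positive inside the groups and negative between them, and let every group with more than two elements be uniform. Suppose that $(H_i)$ fails for some mixed $i$. Multiply the negative couplings by a sufficiently small $\varepsilon>0$. Then on every $\Omega$ there are $\lambda_1,\dots,\lambda_k\in(-\Lambda,0)$ for which $B$ is not attained.

If there are two groups and $\beta_{jl}^2<\mu_j\mu_l$ for all $j\in I_1$, $l\in I_2$, one may take $\varepsilon=1$.
\end{theorem}

In this class, therefore, $B$ is attained for all $\lambda_i$ and all strengths of competition exactly when the hypothesis of Theorem \ref{T1} holds. The theorem of Yin and Zou also allows arbitrary $\mu_i$. In that form we can find its exact range among all couplings.

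\begin{theorem}\label{T3}
Fix $\Omega$ and real numbers $\beta_{ij}=\beta_{ji}$, $i\neq j$. Then $B$ is attained for all $\mu_i>0$ and all $\lambda_i\in(-\Lambda,0)$ if and only if no index is mixed.
\end{theorem}

Now consider the three-component system singled out in \cite{TYZ}.

\begin{theorem}\label{T4}
Let $k=3$, $\beta_{12}=b>0$, $\beta_{13}=-\gamma_1<0$ and $\beta_{23}=-\gamma_2<0$. Put
\[
b_-=\min\Big\{\mu_1\frac{\gamma_2}{\gamma_1},\,\mu_2\frac{\gamma_1}{\gamma_2}\Big\},\qquad
b_+=\max\Big\{\mu_1\frac{\gamma_2}{\gamma_1},\,\mu_2\frac{\gamma_1}{\gamma_2}\Big\}.
\]
\begin{enumerate}
\item[(1)] $B$ is attained whenever $b\ge b_+$. With all other data fixed, there is $\bar b\in[0,b_+]$ such that $B$ is attained for $b>\bar b$ and not attained for $0<b<\bar b$. If $\gamma_j^2<\mu_j\mu_3$ for $j=1,2$, then on every $\Omega$ the supremum of $\bar b$ over $\lambda\in(-\Lambda,0)^3$ equals $b_+$.
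\item[(2)] Let $\gamma_j^2<\mu_j\mu_3$ for $j=1,2$, let $b_-<b<b_+$, and let $\Omega$ be symmetric about a hyperplane. For every $L>1$ there are $\lambda\in(-\Lambda,0)^3$ and a nontrivial solution $v$ such that $E(u)>L\,E(v)$ for every nonnegative nontrivial solution $u$. In particular, there is no nonnegative least energy solution, at the level $B$ or above it.
\item[(3)] Fix $\Omega$, $\lambda_i$, $\mu_i$ and $b$. If $\gamma_1=\gamma_2$ is large enough, then no solution has all its components strictly positive in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) For $\gamma_1=\gamma_2$, the interval in part (2) has endpoints $\mu_1$ and $\mu_2$. So an arbitrarily weak competitor brings back a gap like the one known for two equations in dimension four.

(2) Part (1) addresses the question on thresholds in \cite{TYZ}. Part (3) answers their existence question negatively as it is literally posed, with strictly positive solutions. Unlike the results of \cite{TVY}, it assumes no bound on the solutions. Part (2) gives a negative answer for nonnegative solutions, with least energy understood as in \cite{YZ}.

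(3) Two points remain open. We do not know whether nonnegative nontrivial solutions of large energy exist in part (2), so we do not exclude a minimizer among nonnegative nontrivial solutions only. Nor do we claim that $(H_i)$ is necessary outside the class of Theorem \ref{T2}.
\end{remark}

When a negative coupling lies inside a group, existence can fail completely.

\begin{theorem}\label{T5}
Assume \eqref{ass} with $k=3$, $\lambda_2\le\lambda_1\le\lambda_3$, $\beta_{12}>0$ and
\begin{equation}\label{frus}
\mu_3\le\beta_{13}\le\mu_1,\qquad \Big(2+\frac{4\mu_1}{\beta_{12}}\Big)^{\frac N{N-4}}\beta_{13}\le-\beta_{23}\le\frac{\beta_{12}}2 .
\end{equation}
Then \eqref{sys} has no nonnegative nontrivial solution.
\end{theorem}

For example, take $\mu_1=\mu_2=\beta_{12}=1$, $\mu_3=\beta_{13}=\varepsilon$ and $\beta_{23}=-6^{N/(N-4)}\varepsilon$, with $\varepsilon>0$ small. Thus the result of \cite{CZ15} for all couplings does not extend to three equations. Non-attainment results for mixed couplings are known in $\R^N$ \cite{LW,YoZ}, where compactness is lost through translations or dilations. Here the cause is the extinction of a component.

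Section 2 collects facts about the Nehari manifold with one constraint per group. Section 3 proves Theorem \ref{T1}. The idea is that a zero component of a minimizer forces a pointwise inequality, and that this inequality produces a positive eigenvalue of $D$. Section 4 proves Theorems \ref{T2} and \ref{T3}. There we show that $B$ always equals the level of the group manifold, and we reduce to an algebraic system by letting some $\lambda_i$ tend to $-\Lambda$. Theorems \ref{T4} and \ref{T5} are proved in Section 5.

\section{Preliminaries}

In this section the matrix is arbitrary, subject to \eqref{ass}. The framework comes from \cite{ST,CS,CP,TYZ}. We give proofs because we impose no sign or copositivity condition inside the groups.

Integrals are over $\Omega$, and $|\cdot|_r$ is the $L^r$ norm. For $s\in\R^k$ and $u\in H$ write
\[
R_i(s)=\sum_j\beta_{ij}s_j,\qquad R_i[u]=R_i(|u_1|^p,\dots,|u_k|^p).
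\]
Every solution satisfies
\begin{equation}\label{neh}
\|u_i\|_i^2=\int|u_i|^pR_i[u],\qquad i=1,\dots,k .
\end{equation}
By Kato's inequality, $\rho=\sum_i|u_i|$ satisfies $-\Delta\rho\le C(1+\rho^{2p-2})\rho$. The Brezis--Kato argument \cite{BK} and $W^{2,r}$ estimates then show that solutions belong to $C^1(\overline\Omega)$.

For $1\le h,g\le\ell$ put
\[
Q_h(u)=\sum_{i\in I_h}\|u_i\|_i^2,\qquad M_{hg}(u)=\sum_{i\in I_h,\,j\in I_g}\beta_{ij}\int|u_i|^p|u_j|^p,\qquad r_h(u)=\sum_gM_{hg}(u).
\]
Then $M_{hg}\le0$ for $h\ne g$. For $\Gamma\subset\{1,\dots,\ell\}$, let $H_\Gamma$ consist of the $u\in H$ that vanish on the groups $I_h$ with $h\notin\Gamma$. Define
\[
\NR_\Gamma=\{u\in H_\Gamma:\ Q_h(u)=r_h(u)>0\text{ for }h\in\Gamma\},\qquad\hb_\Gamma=\inf_{\NR_\Gamma}E .
\]
In particular $\hb_\emptyset=0$. We drop the subscript when $\Gamma=\{1,\dots,\ell\}$. On $\NR_\Gamma$ we have $E=\frac1N\sum_hQ_h$. Since $\MR\subset\NR$, we have $\hb\le B$.

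For $t\in[0,\infty)^\Gamma$, let $tu$ be the vector obtained by multiplying the $h$th group of $u$ by $t_h$.

\begin{lemma}\label{proj}
Let $u\in H_\Gamma$ with $r_h(u)>0$ for all $h\in\Gamma$. Then $t\mapsto E(tu)$ has a maximum on $[0,\infty)^\Gamma$, and $tu\in\NR_\Gamma$ at every maximum point. Moreover,
\begin{equation}\label{up}
\hb_\Gamma\le\max_tE(tu)\le\frac1N\sum_{h\in\Gamma}Q_h(u)^{\frac N2}\,r_h(u)^{-\frac{N-2}2}.
\end{equation}
If $u\in\NR_\Gamma$, the only maximum point is $t=(1,\dots,1)$.
\end{lemma}

\begin{proof}
Since $(M_{hg})$ is symmetric,
\begin{equation}\label{id}
E(tu)=\sum_h\Big(\frac{Q_h}2t_h^2-\frac{r_h}{2p}t_h^{2p}\Big)-\frac1{4p}\sum_{h\ne g}|M_{hg}|\,(t_h^p-t_g^p)^2 .
\end{equation}
So the maximum exists. Raising $t_h$ from $0$ to a small $\tau>0$ increases $E(tu)$ by at least $Q_h\tau^2/2-M_{hh}\tau^{2p}/(2p)>0$. Hence maximum points are interior critical points, which means $tu\in\NR_\Gamma$. The other assertions follow by maximizing each term of the first sum in \eqref{id}.
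\end{proof}

Applying the lemma to components with disjoint supports shows that $\NR_\Gamma\neq\emptyset$.

\begin{lemma}\label{nat}
Every minimizer of $E$ on $\NR_\Gamma$ solves \eqref{sys}. There is a minimizing sequence $u_n\in\NR_\Gamma$ with $E'(u_n)\to0$.
\end{lemma}

\begin{proof}
On $\NR_\Gamma$ we have $Q_h\le M_{hh}\le CQ_h^p$, so $Q_h\ge c>0$ for $h\in\Gamma$. Thus $\NR_\Gamma$ is closed. Let $G_h=Q_h-r_h$, and let $u^g$ be the part of $u$ on $I_g$. For $u\in\NR_\Gamma$,
\[
J_{hg}:=-G_h'(u)u^g=(p-2)Q_h\delta_{hg}+pM_{hg}.
\]
This symmetric matrix has nonpositive off-diagonal entries and row sums $(2p-2)Q_h$. Its eigenvalues are therefore at least $(2p-2)c$, and $\NR_\Gamma$ is a $C^1$ submanifold of $H_\Gamma$.

Ekeland's principle gives a minimizing sequence, necessarily bounded, with $E'(u_n)-\sum_h\nu_{n,h}G_h'(u_n)\to0$ on $H_\Gamma$. Testing with $u_n^g$ gives $J(u_n)\nu_n\to0$. Hence $\nu_n\to0$ and $E'(u_n)\to0$ on $H_\Gamma$. The remaining partial derivatives vanish because $p>1$. The same computation with exact multipliers applies to a minimizer.
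\end{proof}

The next lemma uses $p<2$ in the same way as \cite{CZ15,OT,YZ}. For several groups the underlying expansion is in \cite[Section 3]{CP}.

\begin{lemma}\label{dead}
If $u$ minimizes $E$ on $\NR$ and $u_i\equiv0$, then $R_i[u]\le0$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise choose $0\not\equiv\psi\in C_c^\infty(\{R_i[u]>0\})$, and let $v_\varepsilon$ be $u$ with its $i$th component replaced by $\varepsilon\psi$. For small $\varepsilon>0$, Lemma \ref{proj} gives a maximum point $t^\varepsilon$ of $E(tv_\varepsilon)$. By \eqref{id} these points are bounded. Each limit point maximizes $E(tu)$, so $t^\varepsilon\to(1,\dots,1)$. If $i\in I_h$, then
\[
E(t^\varepsilon v_\varepsilon)-E(t^\varepsilon u)\le\frac{(t_h^\varepsilon\varepsilon)^2}2\|\psi\|_i^2-\frac{(t^\varepsilon_h\varepsilon)^p}p\int|\psi|^pR_i[t^\varepsilon u].
\]
This is negative for small $\varepsilon$. Hence $\hb\le E(t^\varepsilon v_\varepsilon)<E(t^\varepsilon u)\le E(u)=\hb$, a contradiction.
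\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $S$ be the best Sobolev constant. Let $\kappa_h>0$ be the maximum of $\sum_{i,j\in I_h}\beta_{ij}|y_i|^p|y_j|^p$ over Euclidean unit vectors supported in $I_h$, and let $y^h$ be a maximum point. Set
\[
A_h=\frac1N\,\kappa_h^{-\frac{N-2}2}S^{\frac N2}.
\]
The following is \cite[Theorem 1.1]{TYZ} without its copositivity hypothesis. The proof follows the induction in \cite{CS,TYZ}.

\begin{proposition}\label{att}
Under \eqref{ass}, every level $\hb_\Gamma$ is attained.
\end{proposition}

\begin{proof}
The case $\Gamma=\emptyset$ is trivial. Assume the claim for all proper subsets of $\Gamma$.

\medskip\noindent{\bf Step 1.} We show that
\begin{equation}\label{strict}
\hb_\Gamma<\hb_{\Gamma'}+\sum_{h\in\Gamma\setminus\Gamma'}A_h\qquad\text{for all }\Gamma'\subsetneq\Gamma .
\end{equation}
By iteration it suffices to treat $\Gamma'=\Gamma\setminus\{h\}$. Let $w$ attain $\hb_{\Gamma'}$. It is a solution, hence bounded. Let $U_\varepsilon$ be the Aubin--Talenti function of scale $\varepsilon$, cut off near a point of $\Omega$. By \cite{BN},
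\[
|\nabla U_\varepsilon|_2^2=S^{N/2}+O(\varepsilon^{N-2}),\qquad|U_\varepsilon|_{2p}^{2p}=S^{N/2}+O(\varepsilon^N),\qquad|U_\varepsilon|_2^2\ge c\varepsilon^2 .
\]
Also $\int U_\varepsilon^p=O(\varepsilon^{N/2}|\log\varepsilon|)=o(\varepsilon^2)$, since $N\ge5$. As the $\lambda_i$ are negative, $v=w+y^hU_\varepsilon$ satisfies
\[
Q_h(v)\le S^{N/2}-c'\varepsilon^2,\qquad r_h(v)=\kappa_hS^{N/2}+o(\varepsilon^2)
\]
with $c'>0$. For $g\in\Gamma'$ we have $Q_g(v)=Q_g(w)$ and $r_g(v)=Q_g(w)+o(\varepsilon^2)$. Now \eqref{up} gives \eqref{strict} for small $\varepsilon$.

\medskip\noindent{\bf Step 2.} Take the sequence of Lemma \ref{nat}. Along a subsequence it converges weakly to a solution $u$, and each $Q_h(u_n)$ has a limit $q_h$, which is positive for $h\in\Gamma$. Let $\Gamma'=\{h:Q_h(u)>0\}$, so that $u\in\NR_{\Gamma'}$.

If $h\in\Gamma\setminus\Gamma'$, the components of $u_n$ in $I_h$ tend to zero in $L^2$. Sobolev's inequality for the Euclidean length of this part of $u_n$ gives
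\[
q_h\le\limsup M_{hh}(u_n)\le\kappa_hS^{-p}q_h^p,
\]
that is, $q_h\ge NA_h$. By weak lower semicontinuity,
\begin{equation}\label{loss}
\lim E(u_n)\ge E(u)+\sum_{h\in\Gamma\setminus\Gamma'}A_h .
\end{equation}
Since $E(u)\ge\hb_{\Gamma'}$, \eqref{strict} forces $\Gamma'=\Gamma$. Then $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ attain $\hb$. Replacing each component by its absolute value, we may assume $u\ge0$. By Lemma \ref{nat}, $u$ is a solution.

Suppose that some component vanishes identically. Its group $I$ is connected and contains a nonzero component. So there are $i,j_0\in I$ with $u_i\equiv0$, $u_{j_0}\not\equiv0$ and $\beta_{ij_0}>0$. By Lemma \ref{dead}, $R_i[u]\le0$. The $i$th row must then have a negative entry. Thus $i$ is mixed and $(H_i)$ applies.

For $j\in I\setminus\{i\}$ put $x_j=|u_j^p|_2$. If $x_j>0$, then \eqref{neh}, the inequalities $\beta_{jl}\le\theta_j\beta_{il}$ for $l\notin I$, and the Cauchy--Schwarz inequality give
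\[
0<\int u_j^p\big(R_j[u]-\theta_jR_i[u]\big)\le\sum_{m\in I\setminus\{i\}}(\beta_{jm}-\theta_j\beta_{im})\int u_j^pu_m^p\le x_j\,(Dx)_j .
\]
If $x_j=0$, then $(Dx)_j\ge0$, because the off-diagonal entries of $D$ are nonnegative. Hence $Dx\ge\eta x$ componentwise for some $\eta>0$, where $x\ge0$ and $x\ne0$.

Choose $c>0$ so that $D+c\,\mathrm{Id}$ has nonnegative entries. Its spectral radius is at least $c+\eta$, and it is an eigenvalue by the Perron--Frobenius theorem. So $D$ has a positive eigenvalue, contrary to $(H_i)$.

Therefore $u\in\MR$ and $E(u)=\hb=B$, so $u$ is a least energy solution. If the $i$th row is nonnegative, then $u_i$ is superharmonic, hence positive.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

For mixed couplings it is not clear that a minimizer on $\MR$ solves the system. The next lemma settles this, and shows that $B$ is a critical value for every matrix.

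\begin{lemma}\label{eq}
Under \eqref{ass}, $B=\hb$. Consequently, if $B$ is attained, it is attained by a nonnegative nontrivial solution.
\end{lemma}

\begin{proof}
Put $F(v)=\sum_i\int|v_i|^pR_i[v]$, so that $E=F/N$ on $\NR$. Fix $\eta>0$. Multiply a minimizer for $\hb$ by a number slightly larger than $1$, and approximate its nonzero components by test functions. By \eqref{neh} we obtain $v\in C_c^\infty(\Omega)^k$, nonzero on every group, with
\begin{equation}\label{relax}
F(v)<N\hb+\eta,\qquad\|v_i\|_i^2<\int|v_i|^pR_i[v]\quad\text{whenever }v_i\not\equiv0 .
\end{equation}

If $v$ has a zero component, choose $i,j$ with $v_i\equiv0$, $v_j\not\equiv0$ and $\beta_{ij}>0$. Take $0\not\equiv\psi\in C_c^\infty(\Omega\setminus\operatorname{supp}v)$. Replace $v_j$ by $v_j+\varepsilon\psi$, and then $v_i$ by $\varepsilon'\psi$. If first $\varepsilon>0$ and then $\varepsilon'>0$ are small, the old inequalities in \eqref{relax} persist. The new one, for the index $i$, holds because $p<2$ gives
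\[
\varepsilon'^2\|\psi\|_i^2<\beta_{ij}\varepsilon^p\varepsilon'^p|\psi|_{2p}^{2p}.
\]
After finitely many steps, $v$ is nontrivial and still satisfies \eqref{relax}.

Now choose $k$ disjoint balls in $\Omega\setminus\operatorname{supp}v$. In the $i$th ball take rapidly oscillating test functions $w_{i,n}$ with $\|w_{i,n}\|_i=1$ and $|w_{i,n}|_{2p}\to0$. For large $n$ the equation
\[
\tau^2-\mu_i\tau^{2p}|w_{i,n}|_{2p}^{2p}=\int|v_i|^pR_i[v]-\|v_i\|_i^2
\]
has a positive root $\tau_{i,n}$ that stays bounded. The vector $(v_i+\tau_{i,n}w_{i,n})_i$ lies in $\MR$, and its energy tends to $F(v)/N$. Thus $B\le\hb+\eta/N$, and so $B=\hb$. The last assertion follows from Lemma \ref{nat} after taking absolute values.
\end{proof}

We now use the scaling familiar from bifurcation at the first eigenvalue. Let $\varphi>0$ be the first eigenfunction, normalized by $\int\varphi^2=\int\varphi^{2p}$. Put $q=(2-p)/p\in(0,1)$. Given $P\subset\{1,\dots,k\}$ and weights $\alpha_j>0$ for $j\in P$, we take, for small $\delta>0$,
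\begin{equation}\label{lam}
\lambda_j=-\Lambda+\delta\alpha_j\quad(j\in P),\qquad\lambda_j=-\Lambda/2\quad(j\notin P).
\end{equation}

\begin{lemma}\label{red}
Suppose that, along a sequence $\delta\to0$, system \eqref{sys} with \eqref{lam} has nonnegative nontrivial solutions $u$ with $E(u)=O(\delta^{N/2})$. Then there is $s\in[0,\infty)^k$, not identically zero on any group, such that
\begin{equation}\label{alg}
R_j(s)=\alpha_js_j^q\quad(j\in P),\qquad s_j=0\ \text{ and }\ R_j(s)\ge0\quad(j\notin P).
\end{equation}
\end{lemma}

\begin{proof}
The vector $v=\delta^{-1/(2p-2)}u$ satisfies
\begin{equation}\label{resc}
-\Delta v_j+\lambda_jv_j=\delta\,v_j^{p-1}R_j[v],\qquad\sum_j\|v_j\|_j^2=O(\delta).
\end{equation}
For $j\in P$ we have $\|v_j\|_j^2=\int(|\nabla v_j|^2-\Lambda v_j^2)+\delta\alpha_j\int v_j^2$. Hence, along a subsequence, $v_j\to t_j\varphi$ in $H_0^1(\Omega)$ with $t_j\ge0$. For $j\notin P$ the same holds with $t_j=0$.

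The sum $\rho=\sum_jv_j$ satisfies $-\Delta\rho\le(\Lambda+V)\rho$, where $V=C\delta\rho^{2p-2}\to0$ in $L^{N/2}$. Testing with $\rho^{r-1}$, $r\ge2$, gives
\[
c_r|\rho|_{pr}^r\le\Lambda|\rho|_r^r+|V|_{N/2}\,|\rho|_{pr}^r .
\]
By iteration, $\rho$ stays bounded in every $L^r$ with $r<\infty$. Elliptic estimates then give convergence in $C^1(\overline\Omega)$. By Hopf's lemma for $\varphi$, we get $v_j/\varphi\to t_j$ uniformly. With $s_j=t_j^p$ it follows that
\begin{equation}\label{unif}
R_j[v]=(R_j(s)+o(1))\,\varphi^p\quad\text{uniformly in }\Omega .
\end{equation}
Since $\int v_j^pR_j[v]>0$, we conclude that $R_j(s)\ge0$ for every $j$.

Let $j\in P$. Testing \eqref{resc} with $\varphi$ and passing to the limit gives $\alpha_jt_j=t_j^{p-1}R_j(s)$. This is \eqref{alg} if $t_j>0$. It remains to exclude that $t_j=0$ and $R_j(s)>0$. In that case $v_j$ is superharmonic for small $\delta$, so it is bounded below by a positive multiple of $\varphi$. We test with $\varphi^2/v_j$ and use Picone's inequality $\nabla v_j\cdot\nabla(\varphi^2/v_j)\le|\nabla\varphi|^2$. The result is
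\[
\int v_j^{p-2}R_j[v]\,\varphi^2\le\alpha_j\int\varphi^2 .
\]
The left side tends to infinity by \eqref{unif}, because $v_j/\varphi\to0$ uniformly and $p<2$. This is a contradiction.

Finally, let $I$ be a group and $m=\max_{j\in I}|v_j|_\infty$. Dropping the couplings that leave $I$, we find
\[
c\,\delta\sum_{j\in I}|v_j|_2^2\le\sum_{j\in I}\|v_j\|_j^2\le C\delta\,m^{2p-2}\sum_{j\in I}|v_j|_2^2 .
\]
So $m$ stays away from zero, and $s$ is not identically zero on $I$.
\end{proof}

If $l$ is the only element of $P$ in its group, then $s_l>0$ and $\alpha_ls_l^q\le\mu_ls_l$. Hence
\begin{equation}\label{low}
s_l\ge(\alpha_l/\mu_l)^{1/(1-q)} .
\end{equation}
Call $z\in[0,\infty)^k$ \emph{admissible} if its support $T$ contains exactly one index from each group and $R_j(z)>0$ for all $j\in T$.

\begin{lemma}\label{obs}
Let $z$ be admissible, with support $T$.
\begin{enumerate}
\item[(1)] If $T\subset P$, then $B=O(\delta^{N/2})$ for the choice \eqref{lam}.
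\item[(2)] If $R_i(z)<0$ for some $i\notin T$, then on every $\Omega$ there are $\lambda_j\in(-\Lambda,0)$ for which $B$ is not attained.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $w=(z_j^{1/p}\varphi)_j$ we have $Q_h(w)=O(\delta)$, while each $r_h(w)$ is a positive constant. Apply \eqref{up} and Lemma \ref{eq}.

(2) Take $P=T$ and $\alpha_j=R_j(z)z_j^{-q}$. Suppose that $B$ is attained along a sequence $\delta\to0$. By part (1) and Lemmas \ref{eq} and \ref{red}, there is a solution $s$ of \eqref{alg} with support $T$. Let $\tau=\max_{m\in T}s_m/z_m$ be attained at $j$. The couplings between distinct elements of $T$ are nonpositive, so
\[
\tau^q\alpha_jz_j^q=R_j(s)\ge\tau R_j(z)=\tau\alpha_jz_j^q .
\]
Thus $\tau\le1$. Exchanging $s$ and $z$ gives $s=z$. This contradicts $R_i(s)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $R^\varepsilon_j$ for the linear forms of the matrix whose negative entries have been multiplied by $\varepsilon$.

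\medskip\noindent{\bf Case 1.} There are $i\ne j$ in one group and $l$ outside it with $\beta_{ij}|\beta_{jl}|<\mu_j|\beta_{il}|$.

Choose $y$ with $|\beta_{jl}|/\mu_j<y<|\beta_{il}|/\beta_{ij}$. Let $T$ consist of $j$, $l$ and one index from each remaining group. Put $z_l=1$ and $z_j=\varepsilon y$. For the other $m\in T$ put $z_m=2\varepsilon|\beta_{ml}|/\mu_m$, and let $z=0$ off $T$. Up to errors $O(\varepsilon^2)$,
\[
R^\varepsilon_l(z)=\mu_l,\quad R^\varepsilon_m(z)=\varepsilon|\beta_{ml}|,\quad R^\varepsilon_j(z)=\varepsilon(\mu_jy-|\beta_{jl}|),\quad R^\varepsilon_i(z)=\varepsilon(\beta_{ij}y-|\beta_{il}|).
\]
So Lemma \ref{obs}(2) applies for small $\varepsilon$.

If there are two groups and $\beta_{jl}^2<\mu_j\mu_l$, take $\varepsilon=1$ and $y$ close to $|\beta_{jl}|/\mu_j$. The formulas for $R_j$ and $R_i$ are then exact, and $R_l(z)=\mu_l-|\beta_{jl}|y>0$. The lemma applies again.

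\medskip\noindent{\bf Case 2.} There is no such triple.

Let $(H_i)$ fail, let $I$ be the group of $i$, and take $\theta_j=\min_{l\notin I}\beta_{jl}/\beta_{il}$. Then $D$ has a positive eigenvalue, while all $d_{jj}\le0$. So $I$ has at least three elements and is uniform. Let $b$ be its inner coupling. By the rank condition, $\beta_{jl}=\theta_j\beta_{il}$ for all $l\notin I$.

By the Perron--Frobenius theorem, $Dx=\omega x$ for some $\omega>0$ and some $x\ge0$ with $\sum_jx_j=1$. Let $J=\{j\in I\setminus\{i\}:\theta_j<1\}$. For $j\notin J$ the equation reads $\omega x_j=d_{jj}x_j$, so $x_j=0$. For $j\in J$ we have $\mu_j\le\theta_jb<b$, and the equation reads $(\omega+b-\mu_j)x_j=b(1-\theta_j)$. Therefore
\begin{equation}\label{sum}
\Sigma:=\sum_{j\in J}\frac{b(1-\theta_j)}{b-\mu_j}>1 .
\end{equation}

Let $T$ contain one index of $J$ and one index from every other group. For small $\varepsilon$, the indicator vector of $T$ is admissible. If $T=\{j,l\}$ and $\beta_{jl}^2<\mu_j\mu_l$, there is an admissible vector for $\varepsilon=1$: take $z_l=1$ and $|\beta_{jl}|/\mu_j<z_j<\mu_l/|\beta_{jl}|$. Fix such an $\varepsilon$. Take $P=J\cup T$, with $\alpha_j=\alpha$ on $J$ and $\alpha_l=1$ on $T\setminus J$.

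Suppose that $B$ is attained along a sequence $\delta\to0$. Lemmas \ref{eq}, \ref{red} and \ref{obs}(1) give a solution $s$ of \eqref{alg}. Put
\[
X=\sum_{j\in J}s_j,\qquad\sigma=\varepsilon\sum_{l\notin I}|\beta_{il}|s_l .
\]
By \eqref{low}, $\sigma\ge\sigma_0>0$ with $\sigma_0$ independent of $\alpha$. Since $i\notin P$, we have $0\le R_i^\varepsilon(s)=bX-\sigma$. For $j\in J$ it follows that
\[
\alpha X^q\ge R_j^\varepsilon(s)=bX-(b-\mu_j)s_j-\theta_j\sigma\ge b(1-\theta_j)X-(b-\mu_j)s_j .
\]
Dividing by $b-\mu_j$ and summing over $J$ gives $(\Sigma-1)X^{1-q}\le C\alpha$. As $X\ge\sigma_0/b$, this is impossible if $\alpha$ is small. For such an $\alpha$ and all small $\delta$, $B$ is not attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Sufficiency is contained in Theorem \ref{T1}. Conversely, let $i$ be mixed and $\beta_{il}<0$. The group of $i$ has at least two elements. So we can choose $T$, with one index from each group, such that $l\in T$ and $i\notin T$.

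Let $z$ have support $T$, with $z_l=1$ and the other entries so small that $R_i(z)<0$. Since $z_i=0$, this does not involve the diagonal of the matrix. Now take the $\mu_j$, $j\in T$, so large that $R_j(z)>0$, and apply Lemma \ref{obs}(2).
\end{proof}

\section{Proof of Theorems \ref{T4} and \ref{T5}}

\begin{proof}[Proof of Theorem \ref{T4}]
The groups are $I_1=\{1,2\}$ and $I_2=\{3\}$.

\medskip
(1) Condition $(H_1)$ says that $b\ge\mu_2\gamma_1/\gamma_2$, and $(H_2)$ says that $b\ge\mu_1\gamma_2/\gamma_1$. In view of Theorems \ref{T1} and \ref{T2}, it remains to show that attainment at $b$ implies attainment at every $b'>b$.

Let $u\in\MR$ attain $B(b)=\hb(b)$. Suppose that $u_1u_2\equiv0$. Then $w=(u_1,0,u_3)$ satisfies $r_h(w)\ge Q_h(w)>0$ for $h=1,2$. By \eqref{up},
\[
\hb(b)\le\tfrac1N\big(\|u_1\|_1^2+\|u_3\|_3^2\big)<E(u),
\]
which is absurd. So $u_1u_2\not\equiv0$, and replacing $b$ by $b'$ strictly increases $r_1(u)$. By \eqref{up} again, $\hb(b')<\hb(b)$.

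The vectors of $\NR$ with $u_1\equiv0$ or $u_2\equiv0$ do not depend on $b$. Neither do their energies, which are at least $\hb(b)$. Hence the minimizer for $b'$ given by Proposition \ref{att} is nontrivial.

\medskip
(2) We may assume $\mu_2\gamma_1/\gamma_2<b<\mu_1\gamma_2/\gamma_1$. Use \eqref{lam} with $P=\{1,2,3\}$, $\alpha_1=\alpha$ and $\alpha_2=\alpha_3=1$.

\medskip\noindent{\bf Step 1.} We bound the energy of nonnegative nontrivial solutions from below. Put $\theta=\max\{b/\mu_1,\mu_2/b\}$ and $\eta=\gamma_2-\theta\gamma_1$. Then $\eta>0$, and
\[
R_2(s)\le\theta R_1(s)-\eta s_3\qquad\text{for all }s\ge0 .
\]
If $s$ is as in Lemma \ref{red}, then $R_2(s)\ge0$, so $\eta s_3\le\theta\alpha s_1^q$. The first equation in \eqref{alg} now gives
\[
\mu_1s_1\le\gamma_1s_3+\alpha s_1^q\le C\alpha s_1^q .
\]
Thus $s_1$ and $s_3$ are at most $C\alpha^{1/(1-q)}$. We fix $\alpha$ so small that this contradicts \eqref{low} for $l=3$.

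Let $e(\delta)\in(0,\infty]$ be the infimum of $E$ over the nonnegative nontrivial solutions. By Lemma \ref{red}, $\delta^{-N/2}e(\delta)\to\infty$ as $\delta\to0$.

\medskip\noindent{\bf Step 2.} We construct a nontrivial solution of energy $O(\delta^{N/2})$. Let $H^*$ be the subspace on which $u_1$ is odd and $u_2,u_3$ are even under the reflection. It is the fixed space of a linear isometric involution that preserves $E$. So critical points of $E|_{H^*}$ solve \eqref{sys}. The lemmas of Section 2 hold in $H^*$ with the same proofs. In Lemma \ref{dead} for $i=1$, the set $\{R_1[u]>0\}$ is symmetric and one takes $\psi$ odd.

Since $\gamma_2^2<\mu_2\mu_3$, there is an admissible vector with support $\{2,3\}$. The test vector in Lemma \ref{obs}(1) lies in $H^*$, so $\inf_{\NR\cap H^*}E=O(\delta^{N/2})$. For small $\delta$ this is below $\min\{A_1,A_2\}$. By the argument for \eqref{loss}, neither group is lost in the weak limit. So the infimum is attained at a solution $v$, and $v_3\not\equiv0$.

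Suppose that $v_2\equiv0$. Then $0<\|v_1\|_1^2\le\mu_1|v_1|_{2p}^{2p}$. As $v_1$ is orthogonal to $\varphi$, we have $\|v_1\|_1^2\ge c|\nabla v_1|_2^2$ with $c>0$ independent of $\delta$. Sobolev's inequality then bounds $E(v)$ below by a positive constant, which is false for small $\delta$.

Suppose that $v_1\equiv0$. Then $R_1[v]\ge(b/\mu_2)R_2[v]$, because $b\gamma_2>\mu_2\gamma_1$. The right side is positive somewhere by \eqref{neh}. This contradicts Lemma \ref{dead}.

So $v$ is nontrivial, and $e(\delta)>L\,E(v)$ for small $\delta$.

\medskip
(3) We use the following case of \cite[Proposition 3.1]{TVY}. There is $R=R(N)$ such that any $H^1$ function with $0\le w\le1$ and $\Delta w\ge\frac12w^{p-1}$ on $\{|y|<2R\}$ vanishes on $\{|y|<R\}$.

Suppose that there are strictly positive solutions $u$ along a sequence $\gamma_1=\gamma_2=\gamma\to\infty$. Let $m=\max_i|u_i|_\infty=u_j(x_\gamma)$, where we may assume that $j$ is fixed. By \eqref{neh} for $i=3$, we have $\mu_3m^{2p-2}\ge\Lambda+\lambda_3$. Hence $r=(\gamma m^{2p-2})^{-1/2}\to0$. The functions $w_i(y)=u_i(x_\gamma+ry)/m$ satisfy $0\le w_i\le1$ and, uniformly,
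\begin{equation}\label{blow}
\Delta w_i=w_i^{p-1}\Big(\sum_{l:\,\beta_{il}<0}w_l^p+o(1)\Big).
\end{equation}
By elliptic estimates their gradients are bounded up to the boundary. Since $w_j(0)=1$, the origin stays away from the boundary.

Along a subsequence, the rescaled domains tend to $\R^N$ or to a half-space, and $w_j$ converges locally uniformly. The limit is subharmonic and has the interior maximum $1$, so it is constant. The boundary condition then excludes the half-space. Choose $l$ with $\beta_{jl}<0$. For large $\gamma$, \eqref{blow} gives $\Delta w_l\ge\frac12w_l^{p-1}$ on $\{|y|<2R\}$. Hence $w_l(0)=0$, a contradiction.
\end{proof}

For Theorem \ref{T5} we compare the components with one another. This is in the spirit of \cite{QS}, with test functions of the type used in \cite{BO}. For a nonnegative solution put
\[
W_i=u_i^{p-2}R_i[u]-\lambda_i\qquad\text{on }\{u_i>0\},
\]
so that $-\Delta u_i=W_iu_i$ there.

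\begin{lemma}\label{cmp}
Let $u$ be a nonnegative solution with $u_j\not\equiv0$ and $R_j[u]\ge0$. Then $u_j>0$. If moreover $\tau\ge0$ and $W_i<W_j$ on $\{u_i>\tau u_j\}$, then $u_i\le\tau u_j$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $u_j$ is superharmonic, so $u_j\ge c\varphi$ for some $c>0$ by Hopf's lemma. Put $\zeta=(u_i/u_j-\tau)^+$. Then $\zeta$ and $u_j\nabla\zeta$ are bounded, so $u_j\zeta$ and $u_i\zeta$ belong to $H_0^1(\Omega)$. Test the $i$th equation with $u_j\zeta$ and the $j$th with $u_i\zeta$, and subtract. This gives
\[
\int u_j^2|\nabla\zeta|^2=\int_{\{\zeta>0\}}u_iu_j\,\zeta\,(W_i-W_j).
\]
The right side is negative unless $\zeta\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $u$ be a nonnegative nontrivial solution. The first row of the matrix is positive, so Lemma \ref{cmp} applies with $j=1$.

\medskip\noindent{\bf Step 1.} Where $r=u_3/u_1>1$, the inequalities $\lambda_1\le\lambda_3$ and $\mu_3\le\beta_{13}\le\mu_1$ give
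\[
\frac{W_3-W_1}{u_1^{2p-2}}\le(\mu_3r^{2p-2}-\beta_{13}r^p)+(\beta_{13}r^{p-2}-\mu_1)<0 .
\]
Hence $u_3\le u_1$.

\medskip\noindent{\bf Step 2.} By Step 1 and \eqref{frus}, $R_2[u]\ge\frac12\beta_{12}u_1^p$. So the lemma also applies with $j=2$. Define $K>1$ by $K^{2-p}=2+4\mu_1/\beta_{12}$. Where $r=u_1/u_2>K$, using $\lambda_2\le\lambda_1$, we find
\[
\frac{W_1-W_2}{u_2^{2p-2}}\le2\mu_1r^{2p-2}+\beta_{12}r^{p-2}-\frac{\beta_{12}}2r^p\le\frac{\beta_{12}}2r^{2p-2}\big(K^{2-p}-r^{2-p}\big)<0 .
\]
Hence $u_1\le Ku_2$.

\medskip\noindent{\bf Step 3.} Since $p/(2-p)=N/(N-4)$, condition \eqref{frus} gives $K^p\beta_{13}+\beta_{23}\le0$. By Step 2, $R_3[u]\le\mu_3u_3^p$. On $\{u_3>0\}$ we therefore have
\[
W_3\le\mu_3u_3^{2p-2}-\lambda_3\le\mu_1u_1^{2p-2}-\lambda_1<W_1 .
\]
Lemma \ref{cmp} with $\tau=0$ gives $u_3\equiv0$, a contradiction.
\end{proof}

\end{document}
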